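\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\RP{\mathbb{RP}^1}
\def\M{\mathscr{M}}
\def\K{\mathscr{K}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The exact relaxation of three-dimensional ideal MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lamination convex hull, the $\Lambda$-convex hull and the relaxation of three-dimensional ideal MHD. All three equal the part of the convex hull on which the electric and magnetic fields are orthogonal, and they are given by one quadratic equation and two $4\times4$ linear matrix inequalities. We use the formula to characterise the smooth weak limits of solutions with prescribed energy and cross helicity densities. We also treat the case where only the energy density is prescribed.
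\end{abstract}

\maketitle

\section{Introduction}
An incompressible, inviscid and perfectly conducting fluid obeys the equations of ideal magnetohydrodynamics (MHD):
\begin{align}
&\partial_t u+\nabla\cdot(u\otimes u-B\otimes B)+\nabla\Pi=0,\label{MHD1}\\
&\partial_t B+\nabla\times(B\times u)=0,\label{MHD2}\\
&\nabla\cdot u=\nabla\cdot B=0.\label{MHD3}
\end{align}
Here $u(x,t)\in\R^3$ is the velocity, $B(x,t)\in\R^3$ is the magnetic field and $\Pi(x,t)\in\R$ is the total pressure. The lengths of the Els\"asser variables $a:=u+B$ and $b:=u-B$ determine the energy density $(\abs{u}^2+\abs{B}^2)/2$ and the cross helicity density $u\cdot B$.

Following the work of De Lellis and Sz\'ekelyhidi on the Euler equations \cite{DLS09}, Bronzi, Lopes Filho and Nussenzveig Lopes constructed wild solutions of MHD under a symmetry reduction \cite{BLN}. Faraco, Lindberg and Sz\'ekelyhidi obtained bounded solutions with compact support in space-time in \cite{FLS21} and bounded solutions with non-zero magnetic helicity in \cite{FLS24}. For unbounded solutions see \cite{BBV}, and for H\"older continuous solutions and Onsager's conjecture see \cite{EPP,GS1,GS2}.

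Our question is which macroscopic states arise as averages of solutions. For the Euler equations and the incompressible porous media equation (IPM), the answer is given by the explicit hulls of \cite{DLS10} and \cite{Sze}. For MHD it has been known only in part. Faraco and Lindberg showed that the $\Lambda$-convex hull has empty interior \cite{FL}, and a qualitative characterisation was given in \cite[Theorem 6.7]{FLS21}. As a step towards the exact relaxation of MHD, Hitruhin and Lindberg computed that of the kinematic dynamo equations, where \eqref{MHD1} is dropped \cite{HL23}. The closest result for the full system is due to Fazekas and Kolumb\'an \cite{FK}. They proved a lower and an upper estimate on the $\Lambda$-convex hull and left open the problem of determining it. We solve this problem.

\vspace{0.2cm}
We work in the Tartar framework; the definitions are collected in \S\ref{s:notions}. The state variable is $z=(a,b,M)\in Z:=\R^3\times\R^3\times\R^{3\times3}$, and the linear equations are
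\begin{equation}\label{L}
\nabla\cdot a=\nabla\cdot b=0,\qquad \partial_ta+\nabla\cdot M=0,\qquad \partial_tb+\nabla\cdot M^T=0,
\end{equation}
where $(\nabla\cdot M)_i=\sum_j\partial_jM_{ij}$. The system \eqref{MHD1}--\eqref{MHD3} is \eqref{L} together with $M=a\otimes b+\Pi I$. To every $z\in Z$ we attach
\[
u=\frac{a+b}{2},\qquad B=\frac{a-b}{2},\qquad S=\frac{M+M^T}{2},
\]
and the electric field $E\in\R^3$, defined by $(M-M^T)n=2\,n\times E$ for all $n\in\R^3$. In these variables \eqref{L} reads
\[
\nabla\cdot u=\nabla\cdot B=0,\qquad\partial_tu+\nabla\cdot S=0,\qquad\partial_tB+\nabla\times E=0.
\]
If $M=a\otimes b$, then $E=B\times u$. We set $\K:=\{(a,b,a\otimes b)\colon a,b\in\R^3\}$ and, for $r,s>0$,
\[
K=K_{r,s}:=\{(a,b,a\otimes b)\colon\abs{a}=r,\ \abs{b}=s\}.
\]
The pressure is included by setting $I_J:=\{(0,0,\Pi I)\colon\Pi\in J\}$ for a compact interval $J$, possibly a point. The constitutive set of \cite{FLS21} is $K+I_{[-rs,rs]}$.

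We take our approach from the paper \cite{HL20} of Hitruhin and Lindberg on stationary IPM. There a quadratic $\Lambda$-affine function confines the hull to a hypersurface, and the hull is found by studying the $\Lambda$-segments that lie in this hypersurface. In MHD the function and the hypersurface are
\[
G(z):=E\cdot B,\qquad\M:=\{z\in Z\colon G(z)=0\}.
\]
In stationary IPM there are further restrictions, and the hull is strictly smaller than the part of the convex hull on the hypersurface. We show that MHD has no further restrictions.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $a\cdot\sigma:=\sum_ia_i\sigma_i$. We define Hermitian matrices on $\C^2\otimes\C^2$ by
\begin{equation}\label{H}
H_\pm(z):=I\otimes I+\frac{(a\cdot\sigma)\otimes I}{r}\pm\frac{I\otimes(b\cdot\sigma)}{s}\pm\frac1{rs}\sum_{i,j=1}^3M_{ij}\,\sigma_i\otimes\sigma_j .
\end{equation}

\begin{thm}\label{t:main}
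The lamination convex hull, the $\Lambda$-convex hull and the relaxation of $K=K_{r,s}$ satisfy
\[
K^{lc,\Lambda}=K^\Lambda=\widetilde K=K^{co}\cap\M=\{z\in Z\colon E\cdot B=0,\ H_+(z)\ge0,\ H_-(z)\ge0\}.
\]
For every compact interval $J$, the three corresponding hulls of $K+I_J$ equal $(K^{co}\cap\M)+I_J$.
\end{thm}

The two parts of the formula have different origins. The inequalities describe the convex hull $K^{co}$, which is an affine copy of the set of separable states of two qubits; they are the Peres--Horodecki criterion \cite{Peres,HHH}. The equation $E\cdot B=0$ is the local form of magnetic helicity conservation \cite{FLS21}. It is thus the only constraint on the averages that does not follow from convexity.

The difficulty lies in the inclusion $K^{co}\cap\M\subset K^{lc,\Lambda}$. Through every point of $(K^{co}\cap\M)\setminus K$ we must find a $\Lambda$-segment that stays both in $\M$ and in the face of $K^{co}$ containing the point. On large faces a dimension count suffices. However, $K^{co}$ also has four-dimensional faces spanned by a closed curve, and there we need a chord of the curve that satisfies two non-linear equations. We find it by a winding number argument in Proposition \ref{p:circle}.

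\vspace{0.2cm}
Our second result shows that the whole hull is attained by exact solutions. We write $y=(x,t)$.

\begin{thm}\label{t:second}
Suppose $\Omega\subset\R^3\times\R$ is bounded and open and $r,s\colon\Omega\to(0,\infty)$ are bounded and continuous. Suppose $z_0\in C^\infty(\Omega,Z)$ and $z_0+(0,0,\Pi I)$ solves \eqref{L} in $\Omega$ for some distribution $\Pi$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $z_0(y)\in K^{lc,\Lambda}_{r(y),s(y)}$ for every $y\in\Omega$.
\item There are weak solutions $(u_j,B_j,\Pi_j)$ of \eqref{MHD1}--\eqref{MHD3} in $\Omega$ such that $\abs{a_j}=r$ and $\abs{b_j}=s$ a.e.\ and $z_j:=(a_j,b_j,a_j\otimes b_j)\to z_0$ weakly-$*$ in $L^\infty(\Omega)$.
\end{enumerate}
If {\upshape(i)} holds and $H_\pm(z_0)>0$ throughout $\Omega$, then we can arrange that $\Pi_j=\Pi$ and that $z_j-z_0$, extended by zero, solves \eqref{L} in $\R^4$.
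\end{thm}

The last statement says that the solutions inherit the initial and boundary data of $z_0$. The case $z_0=0$ gives the compactly supported solutions of \cite{FLS21}. We make no assumption on the zero set of $(B,E)$, and we allow any mean electromotive force compatible with the hull. We do use the smoothness of $z_0$, and we do not claim that (i) implies (ii) for merely measurable $z_0$.

When only the energy density is prescribed, the hull has a simpler form. We show in Theorem \ref{t:energy} that under the constraint $\abs u^2+\abs B^2=e$ it is given by $E\cdot B=0$ and $\abs u^2+\abs B^2+\norm{M-a\otimes b}_1\le e$, where $\norm{\cdot}_1$ is the sum of the singular values.

In \S\ref{s:notions} we describe the wave cone and the convex hull. The two inclusions of Theorem \ref{t:main} are proved in \S\ref{s:below} and \S\ref{s:above}. Theorem \ref{t:second} is proved in \S\ref{s:solutions}, and the energy normalisation is the subject of \S\ref{s:energy}.

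\section{The wave cone and the convex hull}\label{s:notions}
As in \cite{FLS21}, the \emph{wave cone} $\Lambda$ consists of those $z\in Z$ for which some $\xi=(\xi_x,\xi_t)\in\R^3\times\R$ with $\xi_x\ne0$ satisfies
\begin{equation}\label{wave}
a\cdot\xi_x=b\cdot\xi_x=0,\qquad\xi_ta+M\xi_x=0,\qquad\xi_tb+M^T\xi_x=0 .
\end{equation}
These conditions say that $h(\xi\cdot y)z$ solves \eqref{L} for every profile $h$.

Let $C\subset Z$ be compact. We set $C^{0,\Lambda}:=C$, and we let $C^{k+1,\Lambda}$ be the union of the segments $[z_1,z_2]$ with $z_1,z_2\in C^{k,\Lambda}$ and $z_1-z_2\in\Lambda$. The \emph{lamination convex hull} is $C^{lc,\Lambda}:=\bigcup_kC^{k,\Lambda}$. A function on $Z$ is \emph{$\Lambda$-convex} if it is convex on every line with direction in $\Lambda$. The \emph{$\Lambda$-convex hull} $C^\Lambda$ is the set of points at which every $\Lambda$-convex function that is non-positive on $C$ is non-positive.

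A set is \emph{stable} if, whenever solutions of \eqref{L} take values in it a.e.\ and converge weakly-$*$ in $L^\infty$, the limit also takes values in it a.e. The \emph{relaxation} $\widetilde C$ is the smallest stable set containing $C$, as in \cite{Tartar,HL20}.

We write $G(\cdot,\cdot)$ for the symmetric bilinear form with $G(z,z)=G(z)$. Part (i) of the next proposition is well known; see \cite{Tartar,FL}.

\begin{prop}\label{p:wave}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item $G$ vanishes on $\K$ and on $\Lambda$. In particular, $\pm G$ are $\Lambda$-convex.
\item If $z_1,z_2\in\K$ and $G(z_1,z_2)=0$, then $z_1-z_2\in\Lambda$.
\item For every $z\in\M$ there is an eight-dimensional linear subspace $L_z\subset\Lambda$ such that $z+L_z\subset\M$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On $\K$ we have $E=B\times u$. On $\Lambda$ we have $B\cdot\xi_x=0$ and $\xi_tB+\xi_x\times E=0$. If $\xi_t\neq0$, then $B$ is a multiple of $\xi_x\times E$. If $\xi_t=0$, then $E$ is a multiple of $\xi_x$. In both cases $E\cdot B=0$.

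(ii) We have
\[
2G(z_1,z_2)=(B_1\times u_1)\cdot B_2+(B_2\times u_2)\cdot B_1=(u_1-u_2)\cdot(B_2\times B_1).
\]
Hence some $\xi_x\ne0$ is orthogonal to $B_1$, $B_2$ and $u_1-u_2$. With $\xi_t:=-u_1\cdot\xi_x$ we get $a_i\cdot\xi_x=b_i\cdot\xi_x=-\xi_t$ for $i=1,2$, and \eqref{wave} follows for $z_1-z_2$.

(iii) Choose $n\ne0$ with $n\cdot B=0$ and $n\times E=0$. We can take $n=E$ unless $E=0$, in which case any non-zero $n\perp B$ will do. Set
\[
L_z:=\{(\bar a,\bar b,\bar M)\colon\bar a\cdot n=\bar b\cdot n=0,\ \bar Mn=\bar M^Tn=0\}.
\]
This space has dimension $2+2+4$, and its elements satisfy \eqref{wave} with $\xi=(n,0)$. At every point of $z+L_z$ the magnetic field is orthogonal to $n$ and the electric field is parallel to $n$.
\end{proof}

\begin{cor}\label{c:pair}
Suppose $z\in\M$ and $z_1,z_2\in\K$ satisfy
\begin{equation}\label{pair}
G(z_1,z_2)=0,\qquad G(z,z_1)=G(z,z_2).
\end{equation}
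Then $z_1-z_2\in\Lambda$ and $z+\R(z_1-z_2)\subset\M$.
\end{cor}

We next describe $K^{co}$. For $\varphi\in\C^2\setminus\{0\}$, let $n(\varphi)$ be the unit vector of $\R^3$ such that $I+n(\varphi)\cdot\sigma=2\varphi\varphi^*/\abs\varphi^2$. The map $n$ is a bijection from the complex lines of $\C^2$ onto $S^2$. With $\varphi^\perp:=(-\bar\varphi_2,\bar\varphi_1)$ we have $n(\varphi^\perp)=-n(\varphi)$. The points of $K$ are
\[
z[\varphi,\psi]:=\big(r\,n(\varphi),\ s\,n(\psi),\ rs\,n(\varphi)\otimes n(\psi)\big),\qquad\varphi,\psi\in\C^2\setminus\{0\}.
\]
On $\K$ we have $H_\pm=(I+a\cdot\sigma/r)\otimes(I\pm b\cdot\sigma/s)$. Hence $H_\pm(z[\varphi,\psi])$ are positive semidefinite matrices of rank one, with
\begin{equation}\label{ranges}
\ran H_+(z[\varphi,\psi])=\C\,\varphi\otimes\psi,\qquad\ran H_-(z[\varphi,\psi])=\C\,\varphi\otimes\psi^\perp .
\end{equation}

We use the Peres--Horodecki criterion \cite{Peres,HHH} in the following form. \emph{A Hermitian matrix on $\C^2\otimes\C^2$ is a finite sum of matrices $\varphi\varphi^*\otimes\psi\psi^*$ if and only if both the matrix and its transpose in the second factor are positive semidefinite.}

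\begin{prop}\label{p:co}
We have $K^{co}=\{z\colon H_\pm(z)\ge0\}$ and $\operatorname{int}K^{co}=\{z\colon H_\pm(z)>0\}\ni0$.
\end{prop}

\begin{proof}
Each of $H_\pm$ is an affine bijection from $Z$ onto the Hermitian matrices of trace $4$. Since $\sigma_j^T=-\sigma_2\sigma_j\sigma_2$, the transpose of $H_+(z)$ in the second factor is $(I\otimes\sigma_2)H_-(z)(I\otimes\sigma_2)$. The criterion gives the first formula. The second follows by continuity and from the identity $H_\pm(\theta z)=\theta H_\pm(z)+(1-\theta)I\otimes I$.
\end{proof}

\section{Bounding the hull from below}\label{s:below}
Our aim in this section is the inclusion $K^{co}\cap\M\subset K^{lc,\Lambda}$. We split points along $\Lambda$-segments until we reach $K$, in the spirit of the extreme point arguments of \cite{Kirchheim}. The steps are as follows:

$\bullet$ Proposition \ref{p:faces} sorts the faces of $K^{co}$ into four types.

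$\bullet$ Proposition \ref{p:circle} solves \eqref{pair} on the faces spanned by a closed curve.

$\bullet$ Proposition \ref{p:direction} provides a $\Lambda$-segment in $\M$ on faces of every type.

$\bullet$ Corollary \ref{c:below} concludes by induction on the ranks of $H_\pm$.

\vspace{0.2cm}
For $z\in K^{co}$ we set $D_\pm:=\ran H_\pm(z)$ and
\[
A(z):=\{z'\in Z\colon\ran H_+(z')\subset D_+,\ \ran H_-(z')\subset D_-\},\qquad X(z):=K\cap A(z).
\]
The set $A(z)$ is an affine subspace. Since $H_\pm(z)$ is positive definite on $D_\pm$, a neighbourhood of $z$ in $A(z)$ lies in $K^{co}$. The range of a sum of positive semidefinite matrices contains the range of each term, and so
\begin{equation}\label{face}
K^{co}\cap A(z)=X(z)^{co}.
\end{equation}
By \eqref{ranges}, $z[\varphi,\psi]\in X(z)$ if and only if $\varphi\otimes\psi\in D_+$ and $\varphi\otimes\psi^\perp\in D_-$.

A \emph{quartic circle} is an injective map $\gamma\colon\RP\to\K$ of the form $\gamma(\tau)=P(\tau)/p(\tau)$. Here $P\colon\R^2\to Z$ and $p\colon\R^2\to\R$ are homogeneous polynomials of degree four, and $p>0$ away from the origin.

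The faces of the set of separable two-qubit states are known; see Kye \cite{Kye}. We include a short proof of what we need.

\begin{prop}\label{p:faces}
Suppose $z\in K^{co}\setminus K$. Then at least one of the following holds.
\begin{enumerate}[\upshape(a)]
\item $X(z)$ consists of two points.
\item $X(z)$ contains a sphere $K\cap\{a=a_0\}$ with $\abs{a_0}=r$ or $K\cap\{b=b_0\}$ with $\abs{b_0}=s$.
\item $\dim A(z)\ge8$.
\item $X(z)$ is the image of a quartic circle.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{face}, $X(z)$ has at least two points. Suppose that two distinct points $z[\varphi,\psi_1]$ and $z[\varphi,\psi_2]$ of $X(z)$ have the same $a$-component. Then both $\psi_1,\psi_2$ and $\psi_1^\perp,\psi_2^\perp$ are bases of $\C^2$. Hence $\varphi\otimes\C^2\subset D_+\cap D_-$ and (b) holds. The same argument applies to the $b$-component.

We may therefore assume that $X(z)$ contains points $z[\varphi_i,\psi_i]$, $i=1,2,3$, where the $\varphi_i$ are pairwise independent and so are the $\psi_i$. After rescaling, $\varphi_3=\varphi_1+\varphi_2$ and $\psi_3=\psi_1+\psi_2$. Thus
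\begin{align*}
D_+&\supset\operatorname{span}\{\varphi_1\otimes\psi_1,\ \varphi_2\otimes\psi_2,\ \varphi_1\otimes\psi_2+\varphi_2\otimes\psi_1\},\\
D_-&\supset\operatorname{span}\{\varphi_1\otimes\psi_1^\perp,\ \varphi_2\otimes\psi_2^\perp,\ \varphi_1\otimes\psi_2^\perp+\varphi_2\otimes\psi_1^\perp\},
\end{align*}
and both spans are three-dimensional. If one of $D_\pm$ is the whole space, then $A(z)$ is affinely isomorphic to the set of Hermitian matrices of trace $4$ on the other one. In this case $\dim A(z)\ge3^2-1$, which is (c).

Otherwise both inclusions are equalities. Write $\varphi=\alpha_1\varphi_1+\alpha_2\varphi_2$ and $\psi=\beta_1\psi_1+\beta_2\psi_2$. Then $z[\varphi,\psi]\in X(z)$ if and only if
\[
\alpha_1\beta_2=\alpha_2\beta_1\quad\text{and}\quad\alpha_1\bar\beta_2=\alpha_2\bar\beta_1 .
\]
This means that $\alpha$ and $\beta$ are complex multiples of the same real vector $\tau$. Hence $X(z)$ is the image of the injective map $\gamma(\tau):=z[\varphi(\tau),\psi(\tau)]$, where $\varphi(\tau):=\tau_1\varphi_1+\tau_2\varphi_2$ and $\psi(\tau):=\tau_1\psi_1+\tau_2\psi_2$. Since $\abs\varphi^2n(\varphi)$ is quadratic in $\varphi$, the map $\gamma$ is a quartic circle with $p(\tau)=\abs{\varphi(\tau)}^2\abs{\psi(\tau)}^2$.
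\end{proof}

The next proposition is the main step of the paper. Its proof begins with the three-point representations that are classical in the trigonometric moment problem \cite{KS}.

\begin{prop}\label{p:circle}
Suppose $\gamma$ is a quartic circle and $z\in\M$ is a convex combination, with positive weights, of at least three distinct points of $\gamma(\RP)$. Then there are $\tau\neq\tau'$ such that $z_1=\gamma(\tau)$ and $z_2=\gamma(\tau')$ satisfy \eqref{pair}.
\end{prop}

\begin{proof}
We first construct a continuous map $T\colon\RP\to\RP$ with no fixed points and $T^3=\mathrm{id}$, and a function $\mu\colon\RP\to(0,\infty)$, such that
\begin{equation}\label{three}
z=\sum_{j=0}^2\mu(T^j\tau)\,\gamma(T^j\tau)\qquad\text{for all }\tau\in\RP .
\end{equation}

Let $v(\tau):=(\tau_1^2,\tau_1\tau_2,\tau_2^2)$. The lines $\R v(\tau)$ are precisely the null lines of the non-degenerate quadratic form $q(v):=v_1v_3-v_2^2$. Every quartic monomial in $\tau$ is an entry of $v(\tau)v(\tau)^T$. Hence there is a linear map $\Phi$ from the symmetric $3\times3$ matrices into $Z$ with $\Phi(v(\tau)v(\tau)^T)=P(\tau)$. Write $z=\sum_i\lambda_i\gamma(\tau^i)$ as in the assumption and set
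\[
Y:=\sum_i\frac{\lambda_i}{p(\tau^i)}\,v(\tau^i)v(\tau^i)^T .
\]
Then $\Phi(Y)=z$. Moreover $Y>0$, since any three distinct lines $\R v(\tau^i)$ span $\R^3$.

We equip $\R^3$ with the inner product $\langle v,v'\rangle:=v\cdot Y^{-1}v'$. Every orthonormal basis $e_1,e_2,e_3$ satisfies $Y=\sum_ke_ke_k^T$, and therefore
\[
\sum_kq(e_k)=\sum_i\lambda_i\,q(v(\tau^i))/p(\tau^i)=0 .
\]
It follows that the restriction of $q$ to the plane orthogonal to $v(\tau)$ has zero trace. The restriction is not zero, because $q$ is non-degenerate. Hence it has exactly two null lines, which are orthogonal to each other and depend continuously on $\tau$.

Thus every $\tau$ belongs to exactly one triple of points of $\RP$ whose vectors $v$ are mutually orthogonal. We orient $\RP$ and let $T\tau$ be the point of this triple that follows $\tau$. The map $T$ has the required properties. Applying $\Phi$ to $Y=\sum_ke_ke_k^T$ for the basis given by the triple, we obtain \eqref{three} with $\mu(\tau):=p(\tau)/\langle v(\tau),v(\tau)\rangle$.

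\vspace{0.2cm}
Now set $f(\tau):=G(z,\gamma(\tau))$ and
\[
\Psi(\tau,\tau'):=G(\gamma(\tau),\gamma(\tau'))+i\,[f(\tau)-f(\tau')]\in\C .
\]
Suppose, contrary to the claim, that $\Psi(\tau,\tau')\neq0$ whenever $\tau\ne\tau'$. We compute the winding number of the loop $g(\tau):=\Psi(\tau,T\tau)$ around $0$ in two ways.

Identify $\RP$ with $\R/\mathbb Z$ and write $T\tau=\tau+\delta(\tau)$ with $\delta$ continuous and $0<\delta<1$. We deform $\delta$ linearly to the constant $1/2$. This shows that, in the set of pairs of distinct points, the loops $(\tau,T\tau)$ and $(T\tau,\tau)$ are homotopic to $(\tau,\tau+1/2)$ and $(\tau+1/2,\tau)$, respectively. The last two loops differ by a shift of the parameter. Since $\Psi(T\tau,\tau)=\overline{g(\tau)}$, the loops $g$ and $\bar g$ have the same winding number. That number is therefore zero.

For the second computation, let $\gamma_j,\mu_j,f_j$ be the values of $\gamma,\mu,f$ at $T^j\tau$. By \eqref{three} and $G(z)=0$,
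\begin{equation}\label{sum}
\mu_0f_0+\mu_1f_1+\mu_2f_2=0 .
\end{equation}
We evaluate $G$ on both sides of $\mu_0\gamma_0+\mu_1\gamma_1=z-\mu_2\gamma_2$. As $G(z)=G(\gamma_j)=0$, we get $\mu_0\mu_1G(\gamma_0,\gamma_1)=-\mu_2f_2$. Hence
\[
g=-\frac{\mu_2}{\mu_0\mu_1}f_2+i(f_0-f_1).
\]
Let $\zeta:=e^{2\pi i/3}$ and
\[
h:=-f_2-\zeta f_1-\zeta^2f_0=\frac{f_0+f_1}{2}-f_2+i\,\frac{\sqrt3}{2}(f_0-f_1).
\]
Where $f_0\ne f_1$, the imaginary parts of $g$ and $h$ are non-zero and have the same sign. Where $f_0=f_1$, we have $f_2\neq0$ because $g\ne0$, and \eqref{sum} shows that $f_0$ and $f_2$ have opposite signs. At such points the real parts of $g$ and $h$ both have the sign of $-f_2$.

The linear homotopy from $g$ to $h$ thus avoids $0$, and $h$ also has winding number zero. Consequently $h=e^{\ell}$ for a continuous $\ell\colon\RP\to\C$. The definition of $h$ gives $h\circ T=\zeta h$, so that $\ell\circ T-\ell$ is a constant $c$ with $e^c=\zeta$. But $T^3=\mathrm{id}$ forces $3c=0$, a contradiction.
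\end{proof}

\begin{prop}\label{p:direction}
Suppose $z\in(K^{co}\cap\M)\setminus K$. Then there is $\bar z\in\Lambda\setminus\{0\}$ such that $z+\R\bar z\subset A(z)\cap\M$.
\end{prop}

\begin{proof}
We go through the cases of Proposition \ref{p:faces}. In case (c), the space $A(z)-z$ and the space $L_z$ of Proposition \ref{p:wave} intersect non-trivially, since $8+8>15=\dim Z$. In the other cases it suffices, by Corollary \ref{c:pair}, to find distinct $z_1,z_2\in X(z)$ that satisfy \eqref{pair}.

In case (a), $z=\lambda z_1+(1-\lambda)z_2$ with $0<\lambda<1$. Hence $0=G(z)=2\lambda(1-\lambda)G(z_1,z_2)$, and then also $G(z,z_1)=G(z,z_2)=0$.

In case (b), suppose that the sphere is $K\cap\{a=a_0\}$; the other case is symmetric. The difference of two of its points has the form $(0,\bar b,a_0\otimes\bar b)$, with magnetic field $-\bar b/2$ and electric field $a_0\times\bar b/2$. Thus $-2G(z_1,z_2)=G(z_1-z_2)=0$ for all pairs of points of the sphere. The continuous real function $G(z,\cdot)$ cannot be injective on a sphere, so some pair satisfies \eqref{pair}.

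In case (d), let $z^*$ be the average of three distinct points of $X(z)$. For small $\varepsilon>0$ the point $z':=z+\varepsilon(z-z^*)$ lies in $K^{co}\cap A(z)=X(z)^{co}$. Since $z=(z'+\varepsilon z^*)/(1+\varepsilon)$, Proposition \ref{p:circle} applies.
\end{proof}

\begin{cor}\label{c:below}
$K^{co}\cap\M\subset K^{6,\Lambda}$.
\end{cor}

\begin{proof}
Let $d(z):=\rank H_+(z)+\rank H_-(z)\in\{2,\dots,8\}$. We show by induction on $k$ that $z\in K^{co}\cap\M$ and $d(z)\le k+2$ imply $z\in K^{k,\Lambda}$. If $d(z)=2$, then $X(z)$ is a single point by \eqref{ranges}, and $z\in K$ by \eqref{face}.

If $z\notin K$, the line of Proposition \ref{p:direction} meets $K^{co}$ in a segment $[z_1,z_2]\subset A(z)\cap\M$ that has $z$ in its interior. If $d(z_i)=d(z)$, then $H_\pm(z_i)$ would be positive definite on $D_\pm$, and the segment could be extended beyond $z_i$. Hence $d(z_i)<d(z)$ for $i=1,2$, and the induction hypothesis applies to both endpoints.
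\end{proof}

\section{Bounding the hull from above}\label{s:above}
The opposite inclusion is standard. We use the following case of Tartar's theorem on quadratic forms \cite{Tartar}; see also \cite[\S2]{FLS21}. \emph{If $(B_j,E_j)\rightharpoonup(B,E)$ in $L^2_{loc}$, $\nabla\cdot B_j=0$ and $\partial_tB_j+\nabla\times E_j=0$, then $E_j\cdot B_j\to E\cdot B$ in the sense of distributions.}

\begin{prop}\label{p:above}
Suppose $C\subset\M$ is compact. Then
\[
C^{lc,\Lambda}\subset C^\Lambda\subset C^{co}\cap\M,\qquad C^{lc,\Lambda}\subset\widetilde C\subset C^{co}\cap\M .
\]
\end{prop}

\begin{proof}
A $\Lambda$-convex function that is non-positive on $C$ is non-positive on each $C^{k,\Lambda}$. The functions $\pm G$ and $\dist(\cdot,C^{co})$ are $\Lambda$-convex and vanish on $C$. This proves the first chain.

If $z_1-z_2\in\Lambda$, then every point of $[z_1,z_2]$ is a weak-$*$ limit of plane waves with values in $\{z_1,z_2\}$. Hence every stable set containing $C$ contains $C^{lc,\Lambda}$. The set $C^{co}\cap\M$ is stable, because closed convex constraints pass to weak limits and $G$ is weakly continuous by Tartar's theorem.
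\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The claims on $K$ follow from Proposition \ref{p:co}, Corollary \ref{c:below} and Proposition \ref{p:above}. Adding $(0,0,\Pi I)$ changes neither $B$ nor $E$, and translations preserve $\Lambda$-segments. Therefore
\[
(K+I_J)^{co}\cap\M=(K^{co}\cap\M)+I_J=K^{lc,\Lambda}+I_J\subset(K+I_J)^{lc,\Lambda},
\]
and Proposition \ref{p:above} with $C=K+I_J$ completes the proof.
\end{proof}

\begin{rem}
The hulls do not change if we also allow $\xi_x=0$, $\xi_t\neq0$ in \eqref{wave}. Indeed, the additional directions have $B=0$, so $G$ vanishes on the larger cone as well.
\end{rem}

\section{Approximation of subsolutions by weak solutions}\label{s:solutions}
In this section we prove Theorem \ref{t:second}. We use the Baire category method of \cite{DLS09,Kirchheim}. Since the hull has empty interior, every perturbation must preserve $E\cdot B=0$ exactly. For this we work with the Maxwell two-form, as in \cite{FLS21}, which in turn builds on \cite{MS}. To $z\in Z$ we attach
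\begin{align*}
W(z)&:=\begin{pmatrix}S&u\\u^T&0\end{pmatrix},\\
\omega(z)&:=B_1\,dx_2\wedge dx_3+B_2\,dx_3\wedge dx_1+B_3\,dx_1\wedge dx_2+\sum_iE_i\,dx_i\wedge dt .
\end{align*}
The map $z\mapsto(W,\omega)$ is a linear isomorphism onto the pairs formed by a symmetric $4\times4$ matrix with $W_{44}=0$ and a two-form on $\R^4$. The system \eqref{L} becomes $\operatorname{div}_yW=0$, $d\omega=0$, and \eqref{wave} becomes $W\xi=0$, $\xi\wedge\omega=0$.

We have $G(z)=0$ if and only if $\omega\wedge\omega=0$, that is, if and only if $\omega$ is a wedge product of two covectors. Such an $\omega\neq0$ determines the plane $\{\eta\colon\eta\wedge\omega=0\}$. Two such forms satisfy $\omega\wedge\omega'=0$ if and only if their planes intersect non-trivially.

A \emph{perturbation in $Q$} is a solution $w\in C_c^\infty(Q,Z)$ of \eqref{L}. It has zero mean, because its components are entries of compactly supported divergence-free fields on $\R^4$.

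We first localise an arbitrary $\Lambda$-segment in $\M$. We allow a small error in $W$ at the endpoints but none in $\omega$.

\begin{prop}\label{p:segment}
Suppose $[z_1,z_2]\subset\M$, $\bar z:=z_1-z_2\in\Lambda$ and $z=\lambda z_1+(1-\lambda)z_2$ with $0<\lambda<1$. Let $Q\subset\R^4$ be bounded and open and let $\varepsilon>0$. Then there are a perturbation $w$ in $Q$ and disjoint open sets $Q_1,Q_2\subset Q$ such that
\begin{enumerate}[\upshape(i)]
\item $z+w\in\M$ and $\dist(z+w,[z_1,z_2])<\varepsilon$ everywhere;
\item $\abs{Q\setminus(Q_1\cup Q_2)}\le\varepsilon\abs Q$;
\item on $Q_i$, $z+w$ is a constant $z_i'$ with $\abs{z_i'-z_i}<\varepsilon$ and $\omega(z_i')=\omega(z_i)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$ satisfy \eqref{wave} for $\bar z$, and write $\bar W=W(\bar z)$ and $\bar\omega=\omega(\bar z)$.

We begin with a potential for $\bar W$, similar to that of \cite{DLS09}. The space $\xi^\perp\subset\R^4$ has a basis $e_1,e_2,e_3$ whose time components are $0,0,1$. Since $\bar W\xi=0$ and $\bar W_{44}=0$, we can write
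\[
\bar W=\sum_{i=1}^2(e_i\otimes q_i+q_i\otimes e_i),\qquad q_i\in\xi^\perp .
\]
With $\hat\xi:=(\xi_x,0)$, the antisymmetric matrices
\[
P_i:=\frac{e_i\otimes\hat\xi-\hat\xi\otimes e_i}{\abs{\xi_x}^2},\qquad R_i:=\frac{q_i\otimes\xi-\xi\otimes q_i}{\abs\xi^2}
\]
satisfy $P_i\xi=e_i$ and $R_i\xi=q_i$, and the last row of $P_i$ vanishes. For a symmetric matrix $N$ set $\mathcal A(N):=\sum_i(P_iNR_i^T+R_iNP_i^T)$. Then $\mathcal A(\xi\otimes\xi)=\bar W$. For every smooth $\phi$, the field $\mathcal A(D^2\phi)$ is symmetric and divergence-free, and its $44$-entry vanishes.

We next claim that there are covectors $\xi'$, arbitrarily close to $\xi$, and $\eta$ such that
\begin{equation}\label{eta}
\bar\omega=\xi'\wedge\eta,\qquad\omega(z)\wedge\eta=0 .
\end{equation}
If $\bar\omega=0$, we take $\xi'=\xi$ and $\eta=0$. Otherwise we use that $G$ vanishes on $z+\R\bar z$, which gives $\omega(z)\wedge\omega(z)=\omega(z)\wedge\bar\omega=\bar\omega\wedge\bar\omega=0$. Hence the plane of $\bar\omega$ contains some $\eta_0\neq0$ with $\omega(z)\wedge\eta_0=0$. This plane also contains $\xi$. We choose $\xi'$ in the plane, close to $\xi$ and not parallel to $\eta_0$. Then \eqref{eta} holds for a multiple $\eta$ of $\eta_0$.

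Define $\bar z'$ by $W(\bar z')=\mathcal A(\xi'\otimes\xi')$ and $\omega(\bar z')=\bar\omega$. We fix $\xi'\neq0$ so close to $\xi$ that $\abs{\bar z'-\bar z}<\varepsilon/2$.

Let $h\colon\R\to[-\lambda,1-\lambda]$ be smooth and $1$-periodic with zero mean. We require that, in each period, $h$ equals $1-\lambda$ and $-\lambda$ on two open intervals of total length greater than $1-\varepsilon/2$. Choose periodic $h_1,h_2$ with $h_1'=h$ and $h_2'=h_1$. Let $\chi\in C_c^\infty(Q,[0,1])$ equal $1$ on an open set $Q'$ with $\abs{Q'}\ge(1-\varepsilon/2)\abs Q$. For large $k$ we define the perturbation $w$ by
\[
W(w):=\mathcal A\big(D^2[k^{-2}\chi\,h_2(k\xi'\cdot y)]\big),\qquad\omega(w):=d[k^{-1}\chi\,h_1(k\xi'\cdot y)]\wedge\eta .
\]
Then $w=\chi\,h(k\xi'\cdot y)\bar z'+O(1/k)$ uniformly, and the error term vanishes in $Q'$. By \eqref{eta}, $\omega(z+w)\wedge\eta=0$. If $\eta\ne0$, this gives $z+w\in\M$; if $\eta=0$, then $\omega(z+w)=\omega(z)$. We let $Q_1$ and $Q_2$ be the subsets of $Q'$ on which $k\xi'\cdot y$ lies, modulo $1$, in the first and the second interval. All the claims hold once $k$ is large.
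\end{proof}

\begin{cor}\label{c:laminate}
Suppose $C\subset\M$ is compact and $z\in C^{lc,\Lambda}$. Let $Q$ be bounded and open and let $\varepsilon>0$. Then there is a perturbation $w$ in $Q$ such that $z+w\in\M$ and $\dist(z+w,C^{co})<\varepsilon$ everywhere, and $\dist(z+w,C)<\varepsilon$ in $Q$ outside a set of measure at most $\varepsilon\abs Q$.
\end{cor}

\begin{proof}
We argue by induction on the least $k$ with $z\in C^{k,\Lambda}$. For $k=0$ we take $w=0$. Otherwise $z$ lies in the interior of a $\Lambda$-segment $[z_1,z_2]\subset C^{co}\cap\M$ with $z_i\in C^{k-1,\Lambda}$. Proposition \ref{p:segment}, applied with $\varepsilon/2$, gives $w_0$, $Q_1$ and $Q_2$. The induction hypothesis for $z_i$, $Q_i$ and $\varepsilon/2$ gives $w_i$. Set $w:=w_0+w_1+w_2$. On $Q_i$, the map $z+w=z_i'+w_i$ is within $\varepsilon/2$ of $z_i+w_i$ and has the same two-form. The claims follow.
\end{proof}

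To apply Corollary \ref{c:laminate} to a non-constant map, we first make its two-form locally constant.

\begin{prop}\label{p:flat}
Suppose $z$ is smooth near $y_0$, takes values in $\M$ and satisfies $d\omega(z)=0$. Let $0<\delta<1$. For every sufficiently small ball $Q$ centred at $y_0$ there is a perturbation $w$ in $Q$ such that $z+w\in\M$ and $\abs{z+w-z(y_0)}<\delta$ in $Q$, and $\omega(z+w)=\omega(z(y_0))$ in the concentric ball $(1-\delta)Q$.
\end{prop}

\begin{proof}
Let $\varrho$ be the radius of $Q$. Choose $\chi\in C_c^\infty(Q,[0,1])$ with $\chi=1$ on $(1-\delta)Q$ and $\abs{\nabla\chi}\le C_\delta/\varrho$. We write $\omega=\omega(z)$ and set $W(w):=0$ and $\omega(w):=\omega'-\omega$, where $\omega'$ is defined as follows.

If $\omega(y_0)\ne0$, then $\omega$ is closed and has constant rank two near $y_0$. By Darboux's theorem, $\omega=d\phi_1\wedge d\phi_2$ there. Let $\ell_i$ be the first-order Taylor polynomial of $\phi_i$ at $y_0$, and set
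\[
\omega':=d[\phi_1+\chi(\ell_1-\phi_1)]\wedge d[\phi_2+\chi(\ell_2-\phi_2)].
\]

If $\omega(y_0)=0$, set $\omega':=\Theta^*\omega$, where $\Theta(y):=y-\chi(y)(y-y_0)$. The map $\Theta$ sends $Q$ into itself and is constant on $(1-\delta)Q$, and $D\Theta$ is bounded independently of $\varrho$.

In both cases $\omega'$ is closed, $\omega'\wedge\omega'=0$, and $\omega'=\omega$ outside the support of $\chi$. Moreover, $\omega'=\omega(y_0)$ on $(1-\delta)Q$ and $\omega'-\omega=O(\varrho)$ uniformly.
\end{proof}

We now assume that $z_0$ satisfies condition (i) of Theorem \ref{t:second} and that $H_\pm(z_0)>0$. We write $K_y:=K_{r(y),s(y)}$. Let $\mathcal X_0$ be the set of maps $z=z_0+w$, where $w$ is a perturbation in $\Omega$ and $z(y)\in\M\cap\operatorname{int}K_y^{co}$ for all $y\in\Omega$. This set is bounded in $L^\infty$, so its weak-$*$ closure $\mathcal X$ is compact and metrisable. We define
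\[
\mathcal J(z):=\int_\Omega\big(r^2+s^2-\abs a^2-\abs b^2\big)\,dy .
\]

\begin{prop}\label{p:perturb}
Every $z\in\mathcal X_0$ is the weak-$*$ limit of maps $z_k\in\mathcal X_0$ with $\mathcal J(z_k)\to0$.
\end{prop}

\begin{proof}
Let $0<\varepsilon<1$ and $y_0\in\Omega$. Choose $\theta\in(1-\varepsilon,1)$ such that $z(y_0)/\theta\in K_{y_0}^{co}$. Since $\M$ and $\Lambda$ are cones, Theorem \ref{t:main} gives $z(y_0)\in(\theta K_{y_0})^{lc,\Lambda}$. The matrices $H_\pm$ are continuous in $(z,r,s)$ and positive definite on the compact set $\theta K_{y_0}^{co}$. Hence there is $\delta\in(0,\varepsilon)$ such that the $2\delta$-neighbourhood of $\theta K_{y_0}^{co}$ lies in $\operatorname{int}K_y^{co}$ for all $y$ near $y_0$.

Let $Q\subset\Omega$ be any sufficiently small ball centred at $y_0$; in particular, its radius and the oscillations of $r$ and $s$ on it are less than $\varepsilon$. Let $w'$ be given by Proposition \ref{p:flat}. Let $w''$ be given by Corollary \ref{c:laminate} for the set $\theta K_{y_0}$, the point $z(y_0)$, the ball $(1-\delta)Q$ and the tolerance $\delta$.

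In $Q$, the map $z+w'+w''$ is within $\delta$ of $z(y_0)+w''$. Its two-form is that of $z(y_0)+w''$ in $(1-\delta)Q$ and that of $z+w'$ elsewhere. It therefore takes values in $\M\cap\operatorname{int}K_y^{co}$. Outside a subset of $Q$ of measure at most $5\delta\abs Q$, it is within $2\delta$ of $\theta K_{y_0}$. Thus the contribution of $Q$ to $\mathcal J(z+w'+w'')$ is at most $C\varepsilon\abs Q$, where $C$ depends only on $\sup r$ and $\sup s$.

By Vitali's covering theorem, finitely many disjoint balls of this kind cover $\Omega$ up to a set of measure $\varepsilon$. Adding the corresponding perturbations to $z$, we get $z_\varepsilon\in\mathcal X_0$ with $\mathcal J(z_\varepsilon)\le C'\varepsilon$, where $C'$ is independent of $\varepsilon$. The difference $z_\varepsilon-z$ is uniformly bounded, vanishes outside the balls and has zero mean on each of them. Hence it tends to zero weakly-$*$ as $\varepsilon\to0$.
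\end{proof}

\begin{proof}[Proof of Theorem \ref{t:second}]
Suppose (ii) holds. The convex conditions $H_\pm(z_j)\ge0$ pass to the limit. So does $E_j\cdot B_j=0$, by Tartar's theorem, since the pressure does not enter the induction equation. By continuity, the limit $z_0$ satisfies these conditions everywhere, and (i) follows from Theorem \ref{t:main}.

Suppose next that (i) holds and $H_\pm(z_0)>0$. If $z\in\mathcal X$, then $z(y)\in K_y^{co}$ a.e., and $z-z_0$, extended by zero, solves \eqref{L} in $\R^4$. The functional $\mathcal J$ is non-negative and upper semicontinuous on $\mathcal X$. The sets $\{\mathcal J<1/k\}$ are therefore open, and they are dense by Proposition \ref{p:perturb}. By Baire's theorem, $\{\mathcal J=0\}$ is dense in $\mathcal X$.

If $\mathcal J(z)=0$, then $\abs a=r$ and $\abs b=s$ a.e. Write $z(y)$ as a convex combination of points of $K_y$. By the strict convexity of balls, all these points have the same $a$ and $b$, so that $M=a\otimes b$. Hence $z$ gives a weak solution of MHD with pressure $\Pi$. As $z_0\in\mathcal X$, we obtain (ii) and the last statement of the theorem.

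Finally, suppose only that (i) holds. For $0<\theta<1$ we have $H_\pm(\theta z_0)>0$, and the previous case applies to $\theta z_0$ with pressure $\theta\Pi$. Letting $\theta\to1$ and taking a diagonal sequence, we obtain (ii).
\end{proof}

\begin{rem}
Suppose $(u,B)$ is a smooth solution of MHD with $\abs a<r$ and $\abs b<s$. Then $H_\pm(a,b,a\otimes b)$ are tensor products of positive definite matrices. Hence $(u,B)$ is a weak limit of solutions with the same pressure and with $\abs{a_j}=r$, $\abs{b_j}=s$. For the corresponding statement on stationary Euler flows see \cite{CS}.
\end{rem}

\section{Prescribing only the energy density}\label{s:energy}
We finish with the constitutive set
\[
K_e:=\{z\in\K\colon\abs u^2+\abs B^2=e\}=\{(a,b,a\otimes b)\colon\abs a^2+\abs b^2=2e\},\qquad e>0,
\]
in which the cross helicity density is free.

\begin{thm}\label{t:energy}
We have
\[
K_e^{lc,\Lambda}=K_e^\Lambda=\widetilde{K_e}=\{z\in Z\colon E\cdot B=0,\ \abs u^2+\abs B^2+\norm{M-a\otimes b}_1\le e\}.
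\]
Theorem \ref{t:second} remains valid for a bounded, continuous $e\colon\Omega\to(0,\infty)$, with $K_{e(y)}$ in place of $K_{r(y),s(y)}$ and the constraint $\abs{u_j}^2+\abs{B_j}^2=e$. The condition $H_\pm(z_0)>0$ is replaced by strict inequality in the formula above.
\end{thm}

\begin{proof}
Write $w=(a,b)\in\R^6$, and let $\mathcal C$ be the compact convex set of positive semidefinite $7\times7$ matrices
\[
Y=\begin{pmatrix}1&w^T\\w&w\otimes w+R\end{pmatrix},\qquad R\ge0,\quad\tr R=2e-\abs w^2 .
\]
Let $\pi$ be the linear map on symmetric matrices that reads off $a$, $b$ and the upper right $3\times3$ block of the lower $6\times6$ block. Thus $\pi(Y)=(a,b,a\otimes b+R_{12})$, and $\pi$ maps the rank-one elements of $\mathcal C$ onto $K_e$.

Writing $R=\sum_i(p_i,q_i)\otimes(p_i,q_i)$, we get $\norm{R_{12}}_1\le\sum_i\abs{p_i}\abs{q_i}\le(\tr R)/2$. Conversely, let $N=\sum_ip_i\otimes q_i$ be a singular value decomposition with $\abs{p_i}=\abs{q_i}$. Then the matrices $R=\sum_i(p_i,q_i)\otimes(p_i,q_i)+cI$, $c\ge0$, have $R_{12}=N$ and attain every trace greater than or equal to $2\norm N_1$. Hence
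\[
\pi(\mathcal C)=\{z\colon\abs u^2+\abs B^2+\norm{M-a\otimes b}_1\le e\}.
\]

Let $Y\in\mathcal C$ have rank $m$ and range $D$. Equip $D$ with the inner product given by the inverse of $Y|_D$. The form $q(w_0,w):=\abs w^2-2ew_0^2$ has zero trace on $D$, and so $D$ has an orthonormal basis of null vectors of $q$. A non-zero null vector has $w_0\ne0$. Therefore
\begin{equation}\label{decomp}
Y=\sum_{i=1}^m\lambda_i\,(1,w_i)\otimes(1,w_i),\qquad\lambda_i>0,\quad\sum_i\lambda_i=1,\quad\abs{w_i}^2=2e,
\end{equation}
where the $w_i$ are affinely independent. In particular, $\pi(\mathcal C)=K_e^{co}$. By Proposition \ref{p:above}, it remains to show that $z:=\pi(Y)\in\M$ implies $z\in K_e^{lc,\Lambda}$. We use induction on $m$, the case $m=1$ being clear.

Let $V$ be the space of symmetric matrices with range in $D$, zero trace and zero upper left entry. It suffices to find $\bar Y\in V\setminus\{0\}$ with $\pi(\bar Y)\in\Lambda$ and $z+\R\pi(\bar Y)\subset\M$. Indeed, the line $Y+\R\bar Y$ then meets $\mathcal C$ in a segment whose endpoints have rank less than $m$.

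If $m\ge4$, then $\dim V\ge8$. Since $L_z$ has codimension $7$ in $Z$, some non-zero $\bar Y\in V$ satisfies $\pi(\bar Y)\in L_z$.

If $m=2$, we take the difference of the two rank-one matrices in \eqref{decomp} and argue as in case (a) of Proposition \ref{p:direction}.

If $m=3$, the circle through $w_1,w_2,w_3$ lies in the sphere $\abs w^2=2e$, and $(1,w)\in D$ along it. We parametrise it as
\[
w(\tau)=w_c+\frac{(\tau_1^2-\tau_2^2)f_1+2\tau_1\tau_2f_2}{\abs\tau^2},
\]
where $w_c$ is its centre and $f_1,f_2$ are orthogonal radii. Its image in $K_e$ is a quartic circle with $p(\tau)=\abs\tau^4$. Proposition \ref{p:circle} and Corollary \ref{c:pair} give $\tau\ne\tau'$ for which we can take
\[
\bar Y=(1,w(\tau))\otimes(1,w(\tau))-(1,w(\tau'))\otimes(1,w(\tau')).
\]
This proves the formula for the hull.

The proof of Theorem \ref{t:second} now applies with $2e$ in place of $r^2+s^2$. The set $K_e^{co}$ contains $0$ in its interior, and its defining inequality is continuous in $(z,e)$. If $z\in K_e^{co}$ and $\abs a^2+\abs b^2=2e$, this inequality gives $M=a\otimes b$.
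\end{proof}

\end{document}
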